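\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\unr{unr}
\DeclareMathOperator\length{length}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Badm}{\mathbb{B}^{\rm adm}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Vcal}{\mathcal{V}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
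\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title[The non-admissible locus and Hecke eigenvalues]{The non-admissible locus and the $p$-adic distribution of Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The points at which the family of two-dimensional crystalline $(\phi,\Gamma)$-modules of weight $k$ does not come from Galois representations carry a canonical probability measure. We show that this measure governs the $p$-adic position of the eigenvalues of $T_p$ on modular forms of weight $k$, through a formula that is exact at finite level.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{He}, Hellmann attached to a family of $(\phi,\Gamma)$-modules over the Robba ring an open subspace of the base, the \emph{admissible locus}, on which the functor of Berger and Colmez \cite{BC} can be inverted. Near a rigid analytic point such an inverse had been found by Kedlaya and Liu \cite{KL}. Even if all rigid analytic fibers are \'etale, the admissible locus can miss some points. These points allow the reduction modulo $p$ to change in a connected family, a phenomenon that also underlies the stacks of Emerton and Gee \cite{EG}. As they carry no Galois representations, one may wonder whether they mean anything in arithmetic.

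We answer this question for two-dimensional crystalline representations of $G_{\Q_p}$. By Serre \cite{Se} and Conrey, Duke and Farmer \cite{CDF}, the complex eigenvalues of $T_p$ in a fixed weight are distributed, as the level grows, according to a purely local measure on the tempered spectrum. We find a purely local measure on the non-admissible locus which controls the eigenvalues $p$-adically. The resulting law is an identity for each single level.

The $p$-adic distribution problem was promoted by Gouv\^ea \cite{Go} and by Buzzard and Gee \cite{BG2}. Most work on it concerns the valuations of the eigenvalues. These are predicted by the ghost conjecture of Bergdall and Pollack \cite{BP}, proved by Liu, Truong, Xiao and Zhao \cite{LTXZ} for locally reducible and sufficiently generic residual representations; see also \cite{BP2}. Closest to the present paper is the theorem of Bao, Bergdall and Levin \cite{BBL}. Under the Taylor--Wiles hypothesis it counts the eigenforms on each component of a crystalline deformation space. Our formula concerns the position of the eigenvalues inside these components, and it needs no hypothesis on the residual representations.

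To state it, fix a prime $p>2$, an integer $k\geq3$ and an embedding $\bar\Q\subset\bar\Q_p$, and normalize the valuation by $v(p)=1$. For $b\in\bar\Z_p$ let $V_{k,b}$ be the usual crystalline representation with Hodge--Tate weights $0,k-1$ and Frobenius polynomial $X^2-bX+p^{k-1}$, and let $\bar V_{k,b}$ be its semi-simplified reduction. Let $\B$ be the closed Berkovich unit disc over $\C_p$, with coordinate $a$. The duals of the $V_{k,b}$ are the fibers of a family of $(\phi,\Gamma)$-modules on the unit disc. We write $\Badm\subset\B$ for its admissible locus and put
\[\Sigma_k=\B\setminus\Badm.\]
For $z\in\B$ and a polynomial $P$ put $v_z(P)=-\log_p|P(z)|$. For $z,w\in \B$ let $p^{-g(z,w)}$ be the infimum of the radii of the closed discs containing both points.

Call an integer $N\geq 1$ \emph{neat} if it is prime to $p$ and none of $x^2+1$, $x^2+x+1$, $x^2+p$ has a root modulo $N$. The neat integers have density one among the integers prime to $p$. Given a character $\epsilon$ modulo $N$ with $\epsilon(-1)=(-1)^k$ and a square root $\eta$ of $\epsilon(p)$, put
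\[P_N(X)=\det\big(X-\eta^{-1}T_p\,\big|\,S_k(\Gamma_0(N),\epsilon)\big),\qquad m_N=\tfrac{k-1}{12}\,[\SL_2(\Z):\Gamma_0(N)].\]

\begin{theo}\label{main}
The set $\Sigma_k$ is finite. There is a unique probability measure $\mu_k$ with support equal to $\Sigma_k$ whose potential $U_k(z)=\int g(z,w)\,d\mu_k(w)$ has the following properties for all neat $N$ and all $\epsilon,\eta$.\\
\noindent{\rm (i)} At every non-admissible point $z$ one has
\[v_z(P_N)=m_N\,U_k(z).\]
\noindent{\rm (ii)} At every admissible point $z$ one has $v_z(P_N)\geq m_NU_k(z)$. Equality holds if and only if the connected component of $z$ in $\Badm$ contains no root of $P_N$.
\end{theo}

In classical terms, if $a_1,\dots,a_d$ are the roots of $P_N$, then
\[v(b-a_1)+\dots+v(b-a_d)=m_N\,U_k(b)\]
for every $b\in\bar\Z_p$ such that $\bar V_{k,b}$ is not one of the finitely many $\bar V_{k,a_i}$. The right hand side sees the level only through the index of $\Gamma_0(N)$.

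Let $\zeta(b,s)\in\B$ denote the point defined by the closed disc $v(a-b)\geq s$. The \emph{residue discs} at this point are the maximal open discs in that closed disc.

\begin{cor}\label{maincor}
{\rm (i)} Let $N$ be prime to $p$ and assume that $\Gamma_0(N)$ has no elliptic points. For every rational $s\geq0$ the roots $a_i$ of $P_N$ satisfy
\[\sum\nolimits_i\min(v(a_i),s)\geq m_N\int\min(v_w(a),s)\,d\mu_k(w),\]
with equality if $\zeta(0,s)\in\Sigma_k$.\\
\noindent{\rm (ii)} Let $N$ be neat and $z\in\Sigma_k$. A residue disc $D$ at $z$ contains at least $m_N\mu_k(D)$ roots of $P_N$. The closed disc $D'$ defining $z$ contains at most $m_N\mu_k(D')$ roots.\\
\noindent{\rm (iii)} For neat $N$ and $N'$ one has
\[v\big(\Res(P_N,P_{N'})\big)\geq m_Nm_{N'}\int U_k\,d\mu_k,\]
with equality if and only if no component of $\Badm$ contains a root of both polynomials.
\end{cor}

So the Newton polygons of $T_p$, in all these levels, lie above one rescaled polygon and touch it at prescribed slopes. This includes the levels with locally irreducible residual representations. Near the boundary of weight space, a touching phenomenon of this kind was found by Liu, Wan and Xiao \cite{LWX}. We work out the case $p+2\leq k\leq2p$ in Section \ref{small}.

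The law is not special to modular curves, and it has a version for a single residual representation. The terms in the next statement are defined in Sections \ref{induction} and \ref{hecke}.

\begin{theo}\label{general}
{\rm (i)} Let $\Delta\subset\GL_2(\Q_p)$ be a subgroup mapping isomorphically onto a torsion free cocompact lattice in $\PGL_2(\Q_p)$, and let $\rho$ be any representation of $\Delta$ on a lattice over a finite extension of $\Q_p$. The Hecke polynomial $P$ of weight $k$ for $(\Delta,\rho)$ satisfies both assertions of Theorem \ref{main}, with the same measure $\mu_k$ and with $\deg P$ in place of $m_N$.\\
\noindent{\rm (ii)} For each $z\in\Sigma_k$ there is a linear form $L_z$ such that $v_z(P_H)=L_z(\chi_H)$ for every homology theory $H$. Here $\chi_H$ is a finite list of Euler characteristics in characteristic $p$: one for each Serre weight and, if $k$ is even, four more.
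\end{theo}

Part (ii) applies to the localization of the homology of a modular curve at any maximal ideal of the Hecke algebra.

The proof studies the cokernel of $T-b$ on the compact induction of an integral form of $\Sym^{k-2}$. Following Breuil \cite{Br}, one usually discards its torsion; the remaining lattice determines $\bar V_{k,b}$ by \cite{BB,Be2}. We keep the torsion. We show that it is finitely generated, so that its Euler characteristic is proportional to the volume. The lattice, on the other hand, has no homology unless $\bar V_{k,b}$ lies in a finite set. The non-admissible points are precisely those that can be approached while avoiding any given finite set of reductions.

We do not prove that the eigenvalues have a limit distribution as $N\to\infty$. Remark \ref{limit} explains what Theorem \ref{main} says about this question.

\section{The crystalline family}

In this section we describe $\Badm$ and recall the potential theory that is needed later. Throughout, $E$ is a sufficiently large finite extension of $\Q_p$, with ring of integers $\Ocal$, uniformizer $\varpi$ and residue field $\F$. We write $\omega$ for the cyclotomic character modulo $p$ and $\unr(u)$ for the unramified character with parameter $u$.

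\subsection{The Berkovich disc}
We refer to \cite{BR} for background. The space $\B$ is a tree rooted at the Gauss point $\zeta=\zeta(0,0)$, and $g(z,w)$ is the length of the common part of the paths from $\zeta$ to $z$ and to $w$. The points of $\bar\Z_p$ are called \emph{classical}. For classical $b$ we have $g(z,b)=v_z(a-b)$. The points $\zeta(b,s)$ with $s\in\Q_{\geq0}$ are the points of type $2$.

A subset of $\B$ is \emph{semi-algebraic} if it is a finite Boolean combination of sets $\{|f|\leq|f'|\}$ with $f,f'\in\bar\Q_p[a]$. Factoring the polynomials, one sees that such a set is a finite Boolean combination of classical points and of open and closed discs with radii in $p^\Q$. In particular:
\begin{equation}\label{dense}
\text{the classical points of a semi-algebraic set are dense in it.}
\end{equation}

\subsection{The admissible locus}
Let $D_k$ be the filtered $\phi$-module over $\Q_p\langle a\rangle$ with basis $e_1,e_2$, Frobenius
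\[\phi(e_1)=p^{k-1}e_2,\qquad\phi(e_2)=-e_1+ae_2,\]
and with the filtration that jumps in degrees $0$ and $k-1$ and whose non-trivial step is generated by $e_1$. Its fiber at $b\in\bar\Z_p$ is $D_{\rm cris}(V_{k,b}^\ast)$.

Berger's construction \cite{Be1} turns $D_k$ into a family $\Ncal_k$ of $(\phi,\Gamma)$-modules. In families this construction is exact and commutes with base change. It sends $D_{\rm cris}(\Vcal)$ to ${\bf D}^\dagger_{\rm rig}(\Vcal)$ when $\Vcal$ is a family of crystalline representations on a reduced base; see \cite{BC} and \cite[\S5.2]{EGH}.

By \cite[Theorem 1.2]{He}, the admissible locus of a family on a reduced adic space is open and partially proper and carries a family of Galois representations. Its formation commutes with base change, and it is the whole base if the family comes from Galois representations. We let $\Badm$ be the set of points of $\B$ whose image in the adic unit disc over $\Q_p$ is admissible for $\Ncal_k$. It is open in $\B$. By \cite[\S5.3]{He}, each of its points has a neighborhood on whose classical points $\bar V_{k,b}$ is constant.

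On classical points, the first part of the next proposition is essentially due to Rozensztajn \cite{Ro}.

\begin{prop}\label{tubes}
{\rm (i)} For each semi-simple $\bar r:G_{\Q_p}\to\GL_2(\bar\F_p)$ there is a semi-algebraic set $\Omega_{\bar r}\subset\Badm$ whose classical points are the $b$ with $\bar V_{k,b}\cong\bar r$.\\
\noindent{\rm (ii)} The sets $\Omega_{\bar r}$ are open, and $\Badm$ is their disjoint union.
\end{prop}

\begin{proof}
(i) Consider first a residue disc at $\zeta$ centered at a unit. On it the Frobenius of $D_k$ has a unit eigenvalue with constant reduction $u$. Hence, on each affinoid subdisc, $\Ncal_k$ is an extension of two families of rank one that come from Galois characters. Such an extension comes from a Galois representation, because Galois cohomology agrees with $(\phi,\Gamma)$-cohomology in families \cite[\S2.3]{KPX}. So the disc is admissible. The reduction on it is constant, with unramified parameters $u^{\pm1}$. Thus at most two of these discs belong to a given $\bar r$, and we include them in $\Omega_{\bar r}$.

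We turn to the disc $|a|<1$. Let $R$ be the reduced and $p$-torsion free quotient of the framed deformation ring of $\bar r$ over $\Ocal$ that classifies crystalline lifts with the Hodge--Tate weights and the determinant of $V_{k,b}$. By \cite[Theorem 2.5.5, Corollary 2.7.7]{Ki}, the filtered $\phi$-modules of the duals of these lifts form a family over $R[1/p]$. Let $\alpha\in R[1/p]$ be the trace of Frobenius.

Let $\Omega'$ be the set of $z\in\B$ with $|a(z)|<1$ for which there are a complete extension $C$ of the residue field of $z$ and a continuous $\Ocal$-algebra map $R\to C$ sending $\alpha$ to $a(z)$. On the part $|\alpha|<1$ of the generic fiber of $\Spf R$, the Hodge line is nowhere stable under Frobenius, by weak admissibility. A local generator $e_1$ of this line and $e_2=p^{1-k}\phi(e_1)$ therefore identify the family with $\alpha^\ast D_k$. So $\alpha^\ast\Ncal_k$ is admissible there, and base change gives $\Omega'\subset\Badm$.

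To see that $\Omega'$ is semi-algebraic, we may replace $R$ by its quotient by a minimal prime. Then $R$ is a domain, finite over a subring $S=\Ocal[[t_1,\dots,t_n]]$. The minimal polynomial of $\alpha$ has coefficients in $S[1/p]$. Write it as
\[F(X,t)=\sum\nolimits_m f_m(X)t^m,\qquad f_m\in E[X].\]
The ring $R[1/p]$ is a finite extension of $S[1/p][X]/(F)$. So a point $z$ with $|a(z)|<1$ lies in $\Omega'$ if and only if $F(a(z),t)$ has a zero in the open unit polydisc over some field extension. This happens if and only if
\[f_0(z)=0\qquad\text{or}\qquad|f_0(z)|<\sup\nolimits_m|f_m(z)|.\]
The $f_m$ have bounded degrees and bounded coefficients, so they generate a finite $\Ocal$-module. The supremum is therefore a maximum over a finite set of indices that does not depend on $z$. Hence $\Omega'$ is semi-algebraic.

If $z=b$ is classical, the zero can be found over a finite extension of $E$. It gives a lift of $\bar r$ isomorphic to $V_{k,b}$. Conversely, if $v(b)>0$ and $\bar V_{k,b}\cong\bar r$, then after an extension of scalars $V_{k,b}$ has a lattice with reduction $\bar r$, so $b\in\Omega'$. We let $\Omega_{\bar r}$ be the union of $\Omega'$ and the residue discs chosen above.

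(ii) The $\Omega_{\bar r}$ are disjoint by \eqref{dense}. A point of $\Badm$ has an open neighborhood $Y$ all of whose classical points lie in a single $\Omega_{\bar r}$. Applying \eqref{dense} to the complement of $\Omega_{\bar r}$ gives $Y\subset\Omega_{\bar r}$.
\end{proof}

\begin{cor}\label{approach}
Let $z\in\Sigma_k$. Given finitely many classical points and finitely many representations $\bar r$, the point $z$ lies in the closure of the set of classical $b$ that differ from the given points and for which $\bar V_{k,b}$ differs from the given representations.
\end{cor}

\begin{proof}
Remove the given points and the corresponding $\Omega_{\bar r}$ from $\B$. The remaining set is semi-algebraic and contains $z$. Now use \eqref{dense}.
\end{proof}

All classical points are admissible. It follows from Proposition \ref{tubes} that a connected component of $\Badm$ is an open disc with finitely many closed discs removed, and that its boundary is a finite set of type $2$ points of $\Sigma_k$. The point $\zeta$ lies in $\Sigma_k$, and the residue discs at $\zeta$ centered at units are components.

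\subsection{Harmonic measures}
Let $b$ be classical and let $\Omega$ be the component of $\Badm$ containing it. The \emph{harmonic measure} $\nu_b$ is the probability measure on $\partial\Omega$ such that $h(b)=\int h\,d\nu_b$ for all continuous functions $h$ on $\bar\Omega$ that are harmonic on $\Omega$. It gives positive mass to every point of $\partial\Omega$; see \cite[Chapter 7]{BR}.

For a quotient $P$ of monic polynomials with roots in $\bar\Z_p$ we put
\[\nu_P=\sum\nolimits_b\ord_b(P)\,\nu_b.\]
This is a finitely supported signed measure on $\Sigma_k$ of mass $\deg P$. For any such measure $\nu$ write $U_\nu(z)=\int g(z,w)\,d\nu(w)$. The Dirac measure $\delta_\zeta$ has potential zero.

\begin{lem}\label{potential}
{\rm (i)} We have $v_z(P)=U_{\nu_P}(z)$ for $z\in\Sigma_k$.\\
\noindent{\rm (ii)} If $P$ is a polynomial and $z\in\Badm$, then $v_z(P)\geq U_{\nu_P}(z)$. Equality holds if and only if the component of $z$ contains no root of $P$.\\
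\noindent{\rm (iii)} Let $\nu$ be a signed measure of mass zero, supported on finitely many type $2$ points. If $U_\nu$ vanishes on the support of $\nu$, then $\nu=0$.
\end{lem}

\begin{proof}
For (i) and (ii) we may take $P=X-b$, with $b$ in the component $\Omega$. The function $g(z,\cdot)$ is harmonic on $\Omega$ if $z\notin\Omega$. If $z\in\Omega$, it is superharmonic and not harmonic there. So $g(z,b)$ equals $\int g(z,w)\,d\nu_b(w)$ in the first case and is strictly larger in the second.

For (iii), let $\B_x$ be the set of points whose path to $\zeta$ passes through $x$. The description of $g$ as a length gives
\[\int U_\nu\,d\nu=\int\nu(\B_x)^2\,dx,\]
where the last integral is over the finite tree spanned by $\zeta$ and the support of $\nu$. If it vanishes, then $\nu$ is a multiple of $\delta_\zeta$, hence zero.
\end{proof}

\section{Compact inductions and lattices}\label{induction}

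This section contains the local representation theory. Let $G=\GL_2(\Q_p)$, $K=\GL_2(\Z_p)$, and let $Z$ be the center of $G$. Let $\psi$ be the character of $Z$ with $\psi(p)=1$ and $\psi(u)=u^{k-2}$ for $u\in\Z_p^\times$. We work with $\Ocal[G]$-modules on which $Z$ acts by $\psi$.

We realize $\Sym^r$ as the forms of degree $r$ in a row vector $x$, with $(mw)(x)=w(xm)$ for $m\in M_2(\Z_p)$. A $K$-module $W$ is regarded as a $KZ$-module on which $p$ acts trivially, and
\[I(W)=\Ocal[G]\otimes_{\Ocal[KZ]}W.\]
For $W=\Sym^r$ the Hecke operator is
\begin{equation}\label{defT}
T(\gamma\otimes w)=\sum\nolimits_m\gamma m^{-1}\otimes mw,
\end{equation}
where $m$ runs over the $p+1$ classes in $K\backslash\{m\in M_2(\Z_p)\mid v(\det m)=1\}$. Such an $m$ has rank one modulo $p$. So in characteristic $p$
\begin{equation}\label{rankone}
mw=w(u_m)\,l_m^{\,r},
\end{equation}
with a non-zero vector $u_m$ and a non-zero linear form $l_m$, both defined over $\F_p$.

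\subsection{Representations in characteristic $p$}
A \emph{Serre weight} is a representation $\sigma=\Sym^r\F^2\otimes\det^j$ of $K$ with $0\leq r\leq p-1$. We only consider those whose central character is the reduction of $\psi$. The module $I(\sigma)$ is a twist of $I(\Sym^r\F^2)$ and inherits the operator $T$. Put $\pi(\sigma,\lambda)=I(\sigma)/(T-\lambda)$.

We use the following results of Barthel--Livn\'e \cite{BL} and Breuil \cite{Br}; see also \cite[\S2]{DEG}.\\
\noindent(a) The module $I(\sigma)$ is torsion free over $\F[T]$, and every non-zero subrepresentation contains $f(T)I(\sigma)$ for some $f\neq0$.\\
\noindent(b) The representation $\pi(\sigma,\lambda)$ is absolutely irreducible unless $\dim\sigma\in\{1,p\}$ and $\lambda=\pm1$. In that case it has two constituents, a character and a twist of the Steinberg representation.

Let $\Pcal$ be the finite set consisting of the $I(\sigma)$ and of the characters in (b). There are four such characters if $k$ is even and none if $k$ is odd. Let $\Ccal$ be the category of $\Ocal[G]$-modules that have a finite filtration by subquotients of modules $I(\sigma)$. It is closed under subobjects, quotients and extensions.

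\begin{lem}\label{category}
{\rm (i)} The objects of $\Ccal$ are noetherian. The modules $I(\sigma)$ have no non-zero subobject of finite length.\\
\noindent{\rm (ii)} There is an additive function $\ell:\Ccal\to\Z_{\geq0}$ that vanishes exactly on the objects of finite length.\\
\noindent{\rm (iii)} Let $M\in\Ccal$. After enlarging $E$, the module $M$ lies in the smallest class that contains $\Pcal$ and contains the third term of a short exact sequence whenever it contains two.
\end{lem}

\begin{proof}
By (a) and (b), a non-zero subobject of $I(\sigma)$ has finite colength and contains a copy of $I(\sigma)$, which has infinite length. This gives (i). It also shows that $I(\sigma)$ is simple in the quotient of $\Ccal$ by the objects of finite length. We let $\ell$ be the length in this quotient category.

After enlarging $E$, the module $M$ is filtered by modules $I(\sigma)$ and by constituents of modules $\pi(\sigma,\lambda)$. Now (iii) follows from (b) and the exact sequences $0\to I(\sigma)\to I(\sigma)\to\pi(\sigma,\lambda)\to0$.
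\end{proof}

\subsection{The standard lattices}
Put $I_k=I(\Sym^{k-2}\Ocal^2)$ and $\bar I_k=I_k/\varpi$. Let $b\in\Ocal$. The operator $T-b$ is injective on $I_k$: the maps $w\mapsto mw$ in \eqref{defT} are injective, so $T$ increases the radius of the support in the Bruhat--Tits tree. Let $Q_b$ be the cokernel and $\Tcal_b$ its $\Ocal$-torsion submodule. We obtain exact sequences
\begin{equation}\label{sequences}
0\to I_k\xrightarrow{T-b}I_k\to Q_b\to0,\qquad0\to\Tcal_b\to Q_b\to\Theta_b\to0,
\end{equation}
which commute with finite extensions of $E$. Put $\bar\Theta_b=\Theta_b/\varpi$. Call $b$ \emph{exceptional} if $b^2=4p^{k-1}$ or $b^2=(1+p)^2p^{k-2}$.

\begin{lem}\label{ordinary}
Let $1\leq s\leq p-1$ with $s\equiv k-2\bmod p-1$. There is a $T$-stable filtration of $\bar I_k$ by compact inductions with three graded pieces. The operator $T$ is zero on the outer pieces, and the middle piece is $I(\Sym^s\F^2)$ with its Hecke operator.
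\end{lem}

\begin{proof}
In $\Sym^{k-2}\F^2$, let $W_0$ be the space of forms vanishing on $\F_p^2$, and let $W_1$ be the span of the powers of the linear forms defined over $\F_p$. By \eqref{rankone}, the operator $T$ kills $I(W_0)$ and has image in $I(W_1)$. Restricting forms to functions on $\F_p^2$ identifies $W_1/(W_0\cap W_1)$ with $\Sym^s\F^2$, compatibly with the action of $M_2(\F_p)$. So we can take $I(W_0\cap W_1)\subset I(W_1)\subset\bar I_k$.
\end{proof}

\begin{theo}\label{LL}
Let $b$ be non-exceptional. Then $\bar\Theta_b$ has finite length, and over $\bar\F_p$ it has the same semi-simplification as a direct sum of one or two representations $\pi(\sigma,\lambda)$. If $\bar V_{k,b}$ is irreducible, then $\lambda=0$. If $\bar V_{k,b}\cong\omega^i\unr(u)\oplus\omega^j\unr(u^{-1})$, then $\lambda\in\{\pm u,\pm u^{-1}\}$.
\end{theo}

\begin{proof}
For $v(b)>0$ this is part of the compatibility of the $p$-adic and mod $p$ Langlands correspondences, proved by Berger--Breuil \cite{BB} and Berger \cite{Be2}; see \cite{BG1} for the statement in terms of $\Theta_b$. If $b$ is a unit, Lemma \ref{ordinary} shows that $T-b$ is injective on $\bar I_k$ with cokernel $\pi(\Sym^s\F^2,\bar b)$. So $\Tcal_b=0$, and this cokernel is $\bar\Theta_b$.
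\end{proof}

Let $\Lambda\subset\bar\F_p$ be finite. We call $b$ \emph{$\Lambda$-generic} if it is non-exceptional and every constituent of $\bar\Theta_b$ over $\bar\F_p$ is of the form $\pi(\sigma,\lambda)$ with $\lambda\notin\Lambda$.

\begin{cor}\label{generic}
For every finite $\Lambda$, the closure of the set of $\Lambda$-generic points contains $\Sigma_k$.
\end{cor}

\begin{proof}
Only finitely many irreducible $\bar r$ have determinant $\omega^{k-1}$. By Theorem \ref{LL} and (b), a non-exceptional $b$ is therefore $\Lambda$-generic as soon as $\bar V_{k,b}$ avoids a certain finite set. Apply Corollary \ref{approach}.
\end{proof}

\subsection{Finiteness of the torsion}

\begin{prop}\label{torsion}
If $b$ is non-exceptional, then $\Tcal_b$ belongs to $\Ccal$.
\end{prop}

\begin{proof}
Write $\Tcal=\Tcal_b$. The modules $\Tcal[\varpi]=Q_b[\varpi]$ and $Q_b/\varpi$ are the kernel and the cokernel of $T-b$ on $\bar I_k$. So they lie in $\Ccal$, and $\ell$ takes the same value on them. As $\Theta_b$ is torsion free, the sequence
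\[0\to\Tcal/\varpi\to Q_b/\varpi\to\bar\Theta_b\to0\]
is exact. Theorem \ref{LL} gives $\ell(\bar\Theta_b)=0$, hence $\ell(\Tcal[\varpi])=\ell(\Tcal/\varpi)$.

Each $\Tcal_n=\Tcal[\varpi^n]$ is filtered by submodules of $\Tcal[\varpi]$, so it lies in $\Ccal$. In particular $\ell(\Tcal_n[\varpi])=\ell(\Tcal_n/\varpi)$. Since $\Tcal/\varpi$ is noetherian, we can choose $n$ with $\Tcal_n+\varpi\Tcal=\Tcal$. Then $\Tcal'=\varpi^n\Tcal\cong\Tcal/\Tcal_n$ is $\varpi$-divisible, and the snake lemma gives an exact sequence
\[0\to\Tcal_n[\varpi]\to\Tcal[\varpi]\to\Tcal'[\varpi]\to\Tcal_n/\varpi\to\Tcal/\varpi\to0.\]
It follows that $\ell(\Tcal'[\varpi])=0$. But $\Tcal'[\varpi]\subset\Tcal[\varpi]$ embeds into $\bar I_k$, which has no non-zero subobject of finite length. Hence $\Tcal'[\varpi]=0$. So $\Tcal'=0$ and $\Tcal=\Tcal_n$.
\end{proof}

\section{Hecke polynomials}\label{hecke}

In this section we compare Hecke polynomials on $\Sigma_k$ and construct $\mu_k$. As in \cite{LTXZ}, spaces of automorphic forms enter only through formal properties.

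\subsection{The comparison theorem}

\begin{defn}
A \emph{homology theory} is an $\Ocal$-linear homological $\delta$-functor $H=(H_i)_{i\geq0}$ from $\Ocal[G]$-modules with central character $\psi$ to $\Ocal$-modules, such that $H_\ast(M)=\bigoplus_iH_i(M)$ is finitely generated for $M=I_k$ and for $M\in\Pcal$. Its \emph{Hecke polynomial} is the rational function
\[P_H(X)=\prod\nolimits_i\det\big(X-T\,\big|\,H_i(I_k)[1/p]\big)^{(-1)^i}.\]
If $H_\ast(M)$ has finite length, we put $\chi_H(M)=\sum_i(-1)^i\length H_i(M)$. We write $\chi_H$ for the vector $(\chi_H(\pi))_{\pi\in\Pcal}$.
\end{defn}

By functoriality, $H$ is also a homology theory over any finite extension of $\Ocal$, with the same $P_H$ and $\chi_H$. So we may enlarge $E$ freely. By Lemma \ref{category} (iii), $H_\ast(M)$ has finite length for all $M\in\Ccal$. Moreover, for fixed $M$ the number $\chi_H(M)$ is a linear function of the vector $\chi_H$, with coefficients independent of $H$. In particular this holds for $\deg P_H=\chi_H(\bar I_k)$. The zeros and poles of $P_H$ are integral, and we write $\nu_H=\nu_{P_H}$.

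\begin{prop}\label{formula}
Let $b$ be non-exceptional.\\
\noindent{\rm (i)} If $b$ is not an eigenvalue of $T$ on $H_\ast(I_k)[1/p]$, then $H_\ast(\Theta_b)$ has finite length and
\[v(P_H(b))=v(\varpi)\big(\chi_H(\Tcal_b)+\chi_H(\Theta_b)\big).\]
\noindent{\rm (ii)} If $H_\ast(\bar\Theta_b)=0$, then $b$ is not an eigenvalue and $H_\ast(\Theta_b)=0$.
\end{prop}

\begin{proof}
By \eqref{sequences} and Proposition \ref{torsion}, the modules $H_\ast(Q_b)$ and $H_\ast(\Theta_b)$ are finitely generated and agree after inverting $p$. They have finite length if and only if $b$ is not an eigenvalue.

For an endomorphism of a finite $\Ocal$-module that is invertible after inverting $p$, the length of the cokernel minus the length of the kernel is the $\varpi$-adic order of the determinant. So the first sequence in \eqref{sequences} gives $v(P_H(b))=v(\varpi)\chi_H(Q_b)$, and the second gives (i). In case (ii), multiplication by $\varpi$ is bijective on $H_\ast(\Theta_b)$, so this module vanishes by Nakayama's lemma.
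\end{proof}

\begin{theo}\label{comparison}
Let $H^{(j)}$ be finitely many homology theories and let $n_j$ be integers with $\sum_jn_j\chi_{H^{(j)}}=0$. Then
\[\sum\nolimits_jn_j\,v_z(P_{H^{(j)}})=0\quad\text{for all }z\in\Sigma_k,\qquad\text{and}\qquad\sum\nolimits_jn_j\,\nu_{H^{(j)}}=0.\]
\end{theo}

\begin{proof}
Put $P=\prod_jP_{H^{(j)}}^{n_j}$. It has degree zero. Let $\Lambda\subset\bar\F_p$ be the finite set of all eigenvalues of $T$ on the spaces $H^{(j)}_\ast(I(\sigma))$. For $\lambda\notin\Lambda$ we have $H^{(j)}_\ast(\pi(\sigma,\lambda))=0$. So if $b$ is $\Lambda$-generic, then $H^{(j)}_\ast(\bar\Theta_b)=0$ for all $j$, and Proposition \ref{formula} gives
\[v(P(b))=v(\varpi)\sum\nolimits_jn_j\,\chi_{H^{(j)}}(\Tcal_b)=0.\]
The last equality holds because $\Tcal_b\in\Ccal$.

The function $z\mapsto v_z(P)$ is continuous away from the zeros and poles of $P$, which are classical. By Corollary \ref{generic} it vanishes on $\Sigma_k$. Parts (i) and (iii) of Lemma \ref{potential} now give $\nu_P=0$.
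\end{proof}

\subsection{Groups acting on the tree}
Let $\Delta\subset G$ be a subgroup, not necessarily discrete, and let $\bar\Delta$ be its image in $\PGL_2(\Q_p)$. Let $\rho$ be a representation of $\Delta$ on a finite free $\Ocal$-module on which $\Delta\cap Z$ acts by $\psi^{-1}$. Put
\begin{equation}\label{grouphom}
H_i(M)=H_i(\bar\Delta,M\otimes_\Ocal\rho).
\end{equation}

\begin{lem}\label{volume}
Assume that $\bar\Delta$ has finitely many orbits on the vertices of the Bruhat--Tits tree, and that the stabilizers in $\bar\Delta$ of all vertices and all unoriented edges have finite classifying spaces. Then \eqref{grouphom} is a homology theory. Put $\kappa=\rk\rho\cdot\sum_x\chi(\bar\Delta_x)$, where $x$ runs over the orbits of vertices. Then
\[\chi_H(I(\sigma))=\kappa\dim\sigma,\qquad\chi_H(\xi)=\kappa\,\tfrac{1-p}{2}\quad\text{for the characters }\xi\in\Pcal.\]
In particular $\deg P_H=\kappa(k-1)$.
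\end{lem}

\begin{proof}
The $\bar\Delta$-module $I(W)\otimes\rho$ is a sum, over the orbits $x$, of modules induced from representations of $\bar\Delta_x$ on $W\otimes\rho$. Shapiro's lemma gives the claims about $I_k$ and $I(\sigma)$.

For a character $\xi$, tensor $\xi\otimes\rho$ with the chain complex of the tree. This shows that $H_\ast(\xi)$ is finite and that
\[\chi_H(\xi)=\rk\rho\cdot\Big(\sum\nolimits_x\chi(\bar\Delta_x)-\sum\nolimits_e\chi(\bar\Delta_e)\Big),\]
where $e$ runs over the orbits of unoriented edges. Now sum the Euler characteristics of the stabilizers over the orbits of oriented edges. By multiplicativity in subgroups of finite index, the result equals both $(p+1)\sum_x\chi(\bar\Delta_x)$ and $2\sum_e\chi(\bar\Delta_e)$.
\end{proof}

We need one explicit example. Let $x_0,x_1$ be adjacent vertices. Let $x'_1,\dots,x'_p$ be the other neighbors of $x_0$, and $x''_1,\dots,x''_p$ the other neighbors of $x_1$. Choose $\gamma_i\in\SL_2(\Q_p)$ carrying $(x''_i,x_1)$ to $(x_0,x'_i)$. By the ping-pong lemma the $\gamma_i$ freely generate a group $\Delta_1$ that acts freely on the tree. The quotient graph consists of two vertices joined by $p+1$ edges.

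For $y\in(\bar\F_p^\times)^p$ let $\rho_y$ be the character of $\Delta_1$ sending $\gamma_i$ to the Teichm\"uller lift of $y_i$. Let $H^y$ be the resulting homology theory. It has $\kappa=2$. Further, $H^y_i=0$ for $i\geq2$, and $H^y_1$ vanishes on compact inductions. So its Hecke polynomial $P_y$ is a polynomial of degree $2(k-1)$.

\begin{lem}\label{theta}
For each Serre weight $\sigma$, the function
\[\theta_\sigma(\lambda,y)=\det\big(\lambda-T\,\big|\,H^y_0(I(\sigma))\big)\]
is a polynomial in $\lambda$ and a Laurent polynomial in $y$. For $\lambda=0$, and hence for all but finitely many $\lambda\in\bar\F_p$, the Laurent polynomial $\theta_\sigma(\lambda,\cdot)$ contains at least two monomials.
\end{lem}

\begin{proof}
Let $\dim\sigma=r+1$ and put $y_0=1$. The space $H^y_0(I(\sigma))$ is the sum of the two copies of $\sigma$ at $x_0$ and $x_1$, and $T$ interchanges them. After possibly inverting all $y_i$, its two blocks are $A=\sum_{i=0}^py_iA_i$ and $A'=\sum_{i=0}^py_i^{-1}A_i'$, with one term for each edge of the quotient graph.

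By \eqref{rankone} we have $A_i(w)=c_i\,w(u_i)\,l_i^r$ with $c_i\neq0$. The line spanned by $u_i$ corresponds to the edge as seen from $x_0$, and the line spanned by $l_i$ to the edge as seen from $x_1$. So the $u_i$ are pairwise non-proportional, and so are the $l_i$. Thus any $r+1$ of the functionals $w\mapsto w(u_i)$ are linearly independent, as are any $r+1$ of the forms $l_i^r$.

By the Cauchy--Binet formula, $\det A$ contains the monomial $\prod_{i\in J}y_i$ for every subset $J\subset\{0,\dots,p\}$ with $r+1$ elements. As $1\leq r+1\leq p$, it is neither zero nor a unit in the ring of Laurent polynomials. The same holds for $\det A'$, and hence for $\theta_\sigma(0,y)=\pm\det A\det A'$.
\end{proof}

\subsection{Existence of the measure}
We define
\[\mu_k=\frac{\nu_{H^y}}{2(k-1)}\]
for any $y$, and let $U_k$ be its potential. This is a probability measure supported on finitely many type $2$ points of $\Sigma_k$.

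\begin{theo}\label{measure}
{\rm (i)} For every homology theory $H$ as in Lemma \ref{volume} we have $\nu_H=\deg(P_H)\,\mu_k$. In particular $\mu_k$ does not depend on $y$.\\
\noindent{\rm (ii)} The support of $\mu_k$ is all of $\Sigma_k$.
\end{theo}

\begin{proof}
(i) Lemma \ref{volume} gives $2\chi_H=\kappa\chi_{H^y}$. Apply Theorem \ref{comparison}.

(ii) Suppose that $z\in\Sigma_k$ has a connected open neighborhood $Y$ disjoint from the support. Let $\Lambda$ be a finite set outside of which the conclusion of Lemma \ref{theta} holds for all $\sigma$. By Corollary \ref{generic} there is a $\Lambda$-generic point $b\in Y$. Let $\Omega$ be its component in $\Badm$. Since $Y$ is connected and $z\notin\Omega$, the set $Y$ contains a point of $\partial\Omega$.

It suffices to find $y$ such that $P_y$ has a root in $\Omega$. For then $\nu_{H^y}$ gives positive mass to every point of $\partial\Omega$, contradicting the choice of $Y$.

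Enlarge $E$ so that the constituents $\pi(\sigma,\lambda)$ of $\bar\Theta_b$ are defined over $\F$. By Lemma \ref{theta} there is a $y'$ at which none of the corresponding $\theta_\sigma(\lambda,\cdot)$ vanishes. Then $H^{y'}_\ast(\bar\Theta_b)=0$. By the same lemma there is a $y$ with $\theta_\sigma(\lambda,y)=0$ for an irreducible quotient $\pi(\sigma,\lambda)$ of $\bar\Theta_b$. As $H^y_0$ is right exact, $H^y_0(\Theta_b)\neq0$.

If $P_y(b)=0$ we are done. Otherwise $H^y_1(\Theta_b)$ has finite length. It is also torsion free, because $H^y_2(\bar\Theta_b)=0$. So it vanishes, and $\chi_{H^y}(\Theta_b)>0$. Since $\chi_{H^y}(\Tcal_b)=\chi_{H^{y'}}(\Tcal_b)$, Proposition \ref{formula} and Lemma \ref{potential} (ii) give
\[v(P_y(b))>v(P_{y'}(b))\geq2(k-1)U_k(b).\]
By the equality criterion in Lemma \ref{potential} (ii), the polynomial $P_y$ has a root in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
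A torsion free cocompact lattice has trivial stabilizers of vertices and edges. So Lemma \ref{volume} applies, and $P_H$ is the characteristic polynomial of $T$ on $H_0(I_k)$. Part (i) follows from Theorem \ref{measure} and Lemma \ref{potential}. By Theorem \ref{comparison}, the assignment $\chi_H\mapsto v_z(P_H)$ respects all rational linear relations. So it extends to a linear form on $\Q^{\Pcal}$, which proves (ii).
\end{proof}

\section{Modular forms}

In this section we apply the above to modular curves. Let $N$ be prime to $p$ and put
\[\Delta=\Big\{\gamma=\begin{pmatrix}\gamma_{11}&\gamma_{12}\\ \gamma_{21}&\gamma_{22}\end{pmatrix}\in\GL_2(\Z[1/p])\ \Big|\ \det\gamma>0,\ \gamma_{21}\equiv0\bmod N\Big\}.\]
Let $\rho$ be the character $\gamma\mapsto\epsilon(\gamma_{11})\eta^{-v(\det\gamma)}$. It agrees with $\psi^{-1}$ on $\Delta\cap Z=\pm p^\Z$.

The group $\bar\Delta$ is transitive on the vertices of the tree, and the stabilizer of the standard vertex is $\Gamma_0(N)/\{\pm1\}$. The matrices $m$ in \eqref{defT} can be taken in $\Delta\cap M_2(\Z)$, and they are then the coset representatives that define $T_p$. So Shapiro's lemma identifies $H_i(I_k)$ with
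\[H_i\big(\Gamma_0(N)/\{\pm1\},\ \Sym^{k-2}\Ocal^2\otimes\epsilon\big),\]
and $T$ with $\eta^{-1}T_p$. As $k\geq3$, only $H_1$ survives after inverting $p$. The Eichler--Shimura isomorphism gives
\begin{equation}\label{ES}
P_H^{-1}=P_N^2\,P_{\rm Eis},
\end{equation}
where $P_{\rm Eis}$ comes from the Eisenstein series. The roots of $P_{\rm Eis}$ have the form $\eta^{-1}(\chi_1(p)+\chi_2(p)p^{k-1})$ with Dirichlet characters $\chi_1,\chi_2$ modulo $N$. They are units, so their harmonic measure is $\delta_\zeta$.

\begin{lem}\label{neat}
If $N$ is neat, then Lemma \ref{volume} applies to $(\Delta,\rho)$, and $\deg P_H=-2m_N$.
\end{lem}

\begin{proof}
An element of prime order in $\PGL_2(\Q)$ has order $2$ or $3$. If it lies in $\bar\Delta$, it has a representative $\gamma\in\Delta$ with characteristic polynomial $x^2+1$, $x^2+p$ or $x^2+x+1$. Then $\gamma_{11}$ is a root of this polynomial modulo $N$. So $\bar\Delta$ is torsion free.

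The stabilizers of vertices and edges are therefore torsion free Fuchsian groups commensurable with ${\rm PSL}_2(\Z)$. Hence they are finitely generated free groups. Finally $\kappa=-[\SL_2(\Z):\Gamma_0(N)]/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{measure} (ii), the set $\Sigma_k$ is the support of $\mu_k$. So it is finite and consists of type $2$ points. Theorem \ref{measure} (i), Lemma \ref{neat} and \eqref{ES} give
\begin{equation}\label{balayage}
\nu_{P_N}=m_N\,\mu_k-\tfrac12\deg(P_{\rm Eis})\,\delta_\zeta.
\end{equation}
Hence $\nu_{P_N}$ has potential $m_NU_k$, and both assertions follow from Lemma \ref{potential}. Assertion (i) for a single neat level determines $U_k$ on $\Sigma_k$. This determines $\mu_k$ by Lemma \ref{potential} (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
(i) Let $\Delta^0\subset\Delta$ be the subgroup on which $v(\det\gamma)$ is even. It has two orbits of vertices and inverts no edge. So all stabilizers are conjugate to subgroups of finite index in the free group $\Gamma_0(N)/\{\pm1\}$, and Lemma \ref{volume} applies.

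The homology theory of $\Delta^0$ is the direct sum of the theories of $\Delta$ for $\eta$ and for $-\eta$. As above, it follows that the harmonic measure of the monic polynomial $\pm P_N(X)P_N(-X)$ has potential $2m_NU_k$. Now evaluate Lemma \ref{potential} at $z=\zeta(0,s)$. Both factors have valuation $\sum_i\min(v(a_i),s)$ there, and $g(z,w)=\min(v_w(a),s)$.

(ii) A component of $\Badm$ does not contain $z$, so it is either contained in $D$ or disjoint from $D$. As $D$ is open, $\nu_b(D)=0$ for $b\notin D$. Similarly $\nu_b(D')=1$ for $b\in D'$. Both claims now follow from \eqref{balayage}.

(iii) Sum Theorem \ref{main} (ii) over the roots $b$ of $P_{N'}$. The function $U_k$ is continuous, harmonic on $\Badm$, and zero at $\zeta$. So \eqref{balayage} gives
\[\sum\nolimits_bU_k(b)=\int U_k\,d\nu_{P_{N'}}=m_{N'}\int U_k\,d\mu_k.\qedhere\]
\end{proof}

\begin{rem}
If $p\geq5$, the torsion in $\bar\Delta$ has order prime to $p$, so \eqref{grouphom} is a homology theory for every $N$ prime to $p$. The Hecke operators away from $Np$ act on it naturally in $M$. Localizing at a maximal ideal of the algebra they generate gives another homology theory. Theorem \ref{general} (ii) thus applies to each residual eigensystem separately, whether it is Eisenstein, dihedral or of large image. The vector $\chi_H$ then plays the role of the seed data of \cite{BBL}.
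\end{rem}

\section{A remark on small weights}\label{small}

For $k\leq p+1$ the reduction $\bar V_{k,b}$ is constant on the disc $v(b)>0$, so $\mu_k=\delta_\zeta$. In this section we compute the first non-trivial measures.

\begin{prop}
Let $p+2\leq k\leq2p$. Then
\[\mu_k=\frac{k-p}{k-1}\,\delta_{\zeta(0,0)}+\frac{p-1}{k-1}\,\delta_{\zeta(0,1)}.\]
Consequently, if $N$ is prime to $p$ and $\Gamma_0(N)$ has no elliptic points, the eigenvalues $a_i$ of $T_p$ on $S_k(\Gamma_0(N),\epsilon)$ satisfy
\[\sum\nolimits_i\min(v(a_i),1)=\frac{p-1}{12}\,[\SL_2(\Z):\Gamma_0(N)].\]
\end{prop}

\begin{proof}
The reductions in these weights are listed in \cite[\S3.2]{Be2}. The representation $\bar V_{k,b}$ is constant and irreducible for $0<v(b)<1$. For $v(b)\geq1$ it depends only on the residue class of $b/p$, and it takes infinitely many values. By Proposition \ref{tubes} and \eqref{dense} we get $\Sigma_k=\{\zeta(0,0),\zeta(0,1)\}$.

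By Lemma \ref{theta} we can choose $y$ with $\theta_\sigma(0,y)\neq0$ for all $\sigma$. The annulus $0<v(a)<1$ contains no exceptional point. By Theorem \ref{LL} and Proposition \ref{formula} (ii), it contains no root of $P_y$. By Lemma \ref{ordinary}, where now $s=k-1-p$, exactly $2(k-p)$ roots of $P_y$ are units. The other $2(p-1)$ roots lie in residue discs at $\zeta(0,1)$. This determines $\mu_k$, and the last formula is Corollary \ref{maincor} (i).
\end{proof}

The right hand side of this formula is the number of supersingular points on $X_0(N)$ in characteristic $p$. The individual slopes between $0$ and $1$ are not determined by the index, but the sum on the left is.

\begin{rem}\label{limit}
Let $N\to\infty$ through neat levels, and let $\mu$ be a weak limit on $\B$ of the normalized counting measures of the roots of $P_N$. The functions $g(z,\cdot)$ with $z\in\Sigma_k$ are continuous, and $\deg P_N/m_N\to1$. So Theorem \ref{main} shows that $\mu$ and $\mu_k$ have the same potential on $\Sigma_k$. By Lemma \ref{potential} (iii), we have $\mu=\mu_k$ if and only if $\mu(\Badm)=0$.

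We do not know whether this condition holds. In even weight some care is needed. For $k=p+1$, the forms congruent to $p$-new forms of weight two already place a positive proportion of the eigenvalues in the residue discs of $\pm1$.
\end{rem}

\end{document}
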